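\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\Alg}{\mathfrak B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\mathsf{CH}}
\DeclareMathOperator{\pos}{pos}

\title{The least Maharam type of a P-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

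\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski constructed a model with a P-measure and without P-points. We prove that, under $\CH$, any selective measure can be forced to become the least P-measure: it keeps its Maharam type, and every P-measure has a finite-to-one image which is absolutely continuous with respect to it. The continuum can be made arbitrarily large. We deduce that for each $\tau\in\{\aleph_0,\aleph_1,\cc\}$ it is consistent, with arbitrarily large $\cc$, that there is a selective measure of Maharam type $\tau$ and no P-measure of smaller type. For $\cc=\aleph_2$ this covers all infinite types.
\end{abstract}

\maketitle

\section*{Introduction}

A non-principal ultrafilter on $\omega$ is a P-point if it contains a pseudointersection of each of its countable subfamilies. Such ultrafilters exist under $\CH$, while Shelah built a model without them (see \cite{Sh}). Chodounsk\'y and Guzm\'an \cite{CG} showed that they can also be removed by adding Silver reals, which allows the continuum to be large (see also \cite{CGV}).

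A finitely additive measure $\mu$ on $\omega$ is a \emph{P-measure} if each decreasing sequence $(A_n)$ has a pseudointersection of measure $\lim_n\mu(A_n)$. Mekler \cite{Me} proved that there may be no P-measures, and asked whether a P-measure always yields a P-point. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski gave the answer.

\begin{thm}[{\cite[Theorem 7.1]{BCM}}]\label{old}
Consistently, P-measures exist and P-points do not. Moreover, $\cc$ can be arbitrarily large.
\end{thm}

The distance between a measure $\mu$ and an ultrafilter can be expressed by the \emph{Maharam type} of $\mu$, the density of the pseudometric $\mu(A\triangle B)$ on $\mathcal P(\omega)$. A P-point exists exactly when there is a P-measure of finite type. So Theorem \ref{old} says that the least type of a P-measure can be infinite, and it leads to the following question.

\begin{prob}\label{question}
Which cardinals can be the least Maharam type of a P-measure?
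\end{prob}

The proof of Theorem \ref{old} does not give measures of small type. Its measure extends a selective ultrafilter in a random extension, and this forces the type to be at least $\aleph_2$ (see Lemma \ref{random}). In the Silver-like model studied in \cite{BCM}, the P-measures of countable type disappear together with the P-points.

Following \cite{BMMS}, we call a P-measure \emph{selective} if every partition of $\omega$ into finite sets has a selector of measure $1$. We strengthen Theorem \ref{old} as follows.

\begin{thm}\label{types}
Assume $\CH$. Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$, and let $\tau\in\{\aleph_0,\aleph_1,\kappa\}$. There is a cardinal preserving extension in which $\cc=\kappa$, there is a selective measure of Maharam type $\tau$, and there is no P-measure of type less than $\tau$. In particular, there is no P-point.
\end{thm}

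Thus none of the implications
\begin{gather*}
\exists\text{ P-point}\ \Rightarrow\ \exists\text{ P-measure of type}\le\aleph_0\\
\Rightarrow\ \exists\text{ P-measure of type}\le\aleph_1\ \Rightarrow\ \exists\text{ P-measure}
\end{gather*}
can be reversed. Theorem \ref{old} says this about their composition. Under $\mathsf{GCH}$ we may take any $\kappa$ of cofinality at least $\aleph_2$. For $\cc=\aleph_2$ Problem \ref{question} is settled, since every infinite cardinal $\le\cc$ occurs. For larger $\cc$ we do not decide the values strictly between $\aleph_1$ and $\cc$.

Theorem \ref{types} comes from a result which describes all P-measures of the extension. We write $\varphi[\nu]$ for the measure $A\mapsto\nu(\varphi^{-1}[A])$, and $\nu\ll\mu$ if all $\mu$-null sets are $\nu$-null.

\begin{thm}\label{main}
Assume $\CH$. Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$, and let $\mu$ be any selective measure. There is a cardinal preserving extension with the Sacks property in which:
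\begin{enumerate}
\item $\cc=\kappa$;
\item $\mu$ has a unique extension to a measure $\bar\mu$ on $\omega$, and $\bar\mu$ is selective and has the same Maharam type as $\mu$;
\item for every P-measure $\nu$ there is a finite-to-one $\varphi\colon\omega\to\omega$ with $\varphi[\nu]\ll\bar\mu$.
\end{enumerate}
\end{thm}

In other words, up to absolute continuity $\bar\mu$ is the least P-measure in the Rudin--Blass ordering.

Like \cite{BCM}, we follow Shelah's plan \cite{Sh} of preserving one object while destroying the P-filters which are far from it, and Proposition \ref{kill} adapts his destruction argument. A countable support iteration would give only $\cc=\aleph_2$, and enlarging the continuum by random reals would spoil the type. We use instead a $\sigma$-closed forcing which builds a ccc poset of products of perfect sets. The idea of building ccc posets of perfect sets from countable approximations is due to Jensen \cite{Je}; see also Veli\v ckovi\'c \cite{Ve}. The main work lies in the fusion lemma (Lemma \ref{fusion}) and in the preservation of $\mu$ (Theorem \ref{ramsey}). The latter is a measure analogue, for our products, of Laver's infinite-dimensional Halpern--L\"auchli theorem \cite{La}.

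\tableofcontents

\section{P-measures and selective measures}

A \emph{measure} is a finitely additive probability measure on $\mathcal P(\omega)$ which vanishes on finite sets. Filters are proper and contain the cofinite sets. We write $A\subseteq_\mu B$ if $\mu(A\setminus B)=0$. A measure is \emph{homogeneous} if its restrictions to positive sets all have the same Maharam type. By $\BB_\theta$ we denote the measure algebra of $2^\theta$.

Let $\mu$ be a P-measure. Its conull sets form a P-filter, the algebra $\Alg(\mu)=\mathcal P(\omega)/(\mu=0)$ is complete, and $\mu$ is $\sigma$-additive on $\Alg(\mu)$. Finite-to-one images and normalized restrictions of $\mu$ are P-measures, whose type is at most that of $\mu$. We will often use that any pseudointersection of $(A_n)$ is contained in the pseudointersection $\bigcap_n(A_n\cup f(n))$ for all sufficiently large $f\in\omega^\omega$.

\begin{lem}\label{sparse}
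A P-measure is selective if and only if for each $h\in\omega^\omega$ there is a conull set $X$ such that $h(k)<k'$ whenever $k<k'$ are in $X$.
\end{lem}

\begin{proof}
The condition is sufficient: let $h(k)$ be the maximum of the part containing $k$. For the converse, take an interval partition $(I_n)$ with $h(k)<\min I_{n+2}$ for $k\in I_n$. An uncountable almost disjoint family has a member $D$ for which $\bigcup_{n\in D}I_n$ is null. Remove these intervals, and take a conull set with at most one point in each of the finite blocks which remain.
\end{proof}

\begin{lem}\label{ac}
If $\nu\ll\mu$ are P-measures and $\mu$ is homogeneous of infinite type $\tau$, then $\nu$ has type $\tau$.
\end{lem}

\begin{proof}
If $(A_n)$ decreases and $\mu(A_n)\to0$, then all its pseudointersections are $\nu$-null, so $\nu(A_n)\to0$. Hence $\nu$ is a $\sigma$-additive measure on $\Alg(\mu)$. Below the complement of its largest null element, $\nu$ and $\mu$ induce the same topology.
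\end{proof}

The next construction goes back to Kunen \cite{Ku}; variants appear in \cite{BCM,BMMS}.

\begin{prop}[$\CH$]\label{exist}
For $\tau\in\{\aleph_0,\aleph_1\}$ there is a homogeneous selective measure of type $\tau$.
\end{prop}

\begin{proof}
We build a homomorphism $\Phi$ from $\mathcal P(\omega)$ onto $\BB_\tau$, vanishing on finite sets, along an $\omega_1$-chain of countable algebras $\C$. By Sikorski's extension lemma, a new set $Y$ may be given any value between
\[
\Phi_*(Y)=\bigvee_{C\in\C,\ C\subseteq Y}\Phi(C)\quad\text{and}\quad\Phi^*(Y)=\bigwedge_{C\in\C,\ C\supseteq Y}\Phi(C).
\]
Besides putting every set into the domain, we have $\aleph_1$ tasks of three kinds.

Given $b\in\BB_\tau$, take $Y$ splitting all infinite members of $\C$ and put $\Phi(Y)=b$. Given a partition into finite sets, take a selector $Y$ meeting all infinite members of $\C$ and put $\Phi(Y)=1$. Given a decreasing sequence $(A_n)$ in $\C$, take a pseudointersection $Y$ meeting every $C\in\C$ for which all the sets $C\cap A_n$ are infinite. Then $\Phi^*(Y)=\bigwedge_n\Phi(A_n)$, and we give $Y$ this value.

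The composition of $\Phi$ with the measure of $\BB_\tau$ is as required.
\end{proof}

An extension $M\supseteq V$ has the \emph{Sacks property} if for each $f\colon\omega\to V$ in $M$ there is $S\in V$ with $f(n)\in S(n)$ and $|S(n)|\le2^n$ for all $n$. Such an extension is $\omega^\omega$-bounding. Sets from $V$ will be called \emph{old}.

\begin{lem}\label{sacks}
Let $\mu\in V$ be a P-measure and let $M\supseteq V$ have the Sacks property. The following hold in $M$.
\begin{enumerate}[(a)]
\item Let $E$ be old, and let $\mathcal E$ be a family of old sets such that each old positive subset of $E$ contains a positive member of $\mathcal E$. Then for each $\eps>0$ some finite union $U$ of members of $\mathcal E$ satisfies $\mu(E\setminus U)<\eps$.
\item A set with old supersets of arbitrarily small measure has an old null superset.
\item Countably many old null sets are almost contained in one old null set.
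\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the $A_n$ are old and $\mu(A_n)\le\eps_n$, where $(\eps_n)\in V$. The Sacks property gives a sequence $(B_n)\in V$ with $A_n\subseteq B_n$ and $\mu(B_n)\le2^n\eps_n$. Taking $\eps_n=4^{-n}$ and $\bigcap_nB_n$ proves (b). Taking $\eps_n=0$ proves (c).

For (a), let $d$ be the infimum of $\mu(E\setminus U)$, and suppose that $0<\eps<d$ with $\eps$ rational. Choose increasing finite unions $U_n$ with $\mu(E\setminus U_n)\le d+\eps4^{-n-1}$. Cover the sets $A_n=(E\cap U_{n+1})\setminus U_n$ as above, and let $B$ represent the supremum of the $B_n$ in $\Alg(\mu)$. Then $\mu(B)\le\eps/2$. So $E\setminus(U_0\cup B)$ is old and positive, and it meets each $U_n$ in a null set. A positive member of $\mathcal E$ inside it contradicts the definition of $d$.
\end{proof}

From now on $V$ satisfies $\CH$, and $\mu$ and $\kappa$ are as in Theorem \ref{main}. The words null, conull and positive refer to $\mu$ unless another measure is named. The filters which we will destroy are the following.

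\begin{df}
A P-filter $\F$ is \emph{admissible} if for every finite-to-one $\varphi\colon\omega\to\omega$ there is $A\in\F$ with $\mu(\varphi[A])=0$.
\end{df}

Every infinite set has an infinite null subset. So by $\CH$ one can build a tower which generates an admissible filter.

\begin{lem}\label{gaps}
Let $\F$ be admissible, let $g\in\omega^\omega$ and let $\psi$ be finite-to-one. There are $A\in\F$ and $T\subseteq\omega$ such that $\psi[\mu](T)=1$ and $A\cap[t,g(t))=\emptyset$ for all $t\in T$.
\end{lem}

\begin{proof}
Take an interval partition $(I_n)$ with $g(t)\le\min I_{n+2}$ for $t\in I_n$. For $k\in I_n$ put $\varphi(k)=n$ and $\varphi'(k)=\max(n-1,0)$. By selectivity $\varphi\psi$ is one-to-one on a conull set, so there is a finite-to-one $\chi$ such that $\chi\varphi\psi$ is the identity on that set. Choose $A\in\F$ such that $\chi[D]$ is null, where $D=\varphi[A]\cup\varphi'[A]$. Then $T=\omega\setminus\varphi^{-1}[D]$ has $\psi[\mu]$-measure $1$. If $k\in A\cap[t,g(t))$, then $\varphi(t)$ equals $\varphi(k)$ or $\varphi'(k)$, so $t\notin T$.
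\end{proof}

\section{The forcing}

\subsection{Layers}
A \emph{piece} of a perfect set $B\subseteq2^\omega$ is a nonempty relatively clopen subset of $B$. A \emph{layer} is a countable family of perfect subsets of $2^\omega$ which is closed under taking pieces and has a member inside each nonempty open set. A layer $\mathcal B$ \emph{refines} a layer $\A$ if each member of $\A$ contains a member of $\mathcal B$, and $\bigcup\mathcal B\setminus\bigcup\A$ is countable. This relation is transitive.

We define forcings $\RR_\delta$, $\delta\le\kappa$, by recursion. Along the way we choose, for $\alpha<\kappa$, an $\RR_\alpha$-name $\dot\F_\alpha$ for an admissible filter.

\begin{df}
A condition in $\RR_\delta$ is a sequence $r=\langle(\A^r_\alpha,A^r_\alpha):\alpha<\delta\rangle$ with the following properties.
\begin{enumerate}
\item $\A^r_\alpha$ is a layer and $A^r_\alpha\in\A^r_\alpha$. We call $A^r_\alpha$ the \emph{default set}.
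\item Outside a countable set of $\alpha$, the \emph{support} of $r$, the layer consists of the nonempty clopen sets and the default set is $2^\omega$.
\item For each $\alpha<\delta$ we have $r\rs\alpha\in\RR_\alpha$, and the points of each colour $c\in2$ are dense in every member of $\A^r_\alpha$. Here $y\in2^\omega$ has \emph{colour $c$} at $(r,\alpha)$ if $r\rs\alpha\Vdash y^{-1}(c)\in\dot\F_\alpha$.
\end{enumerate}
We put $s\le r$ if $\A^s_\alpha$ refines $\A^r_\alpha$ for all $\alpha$, and $A^s_\alpha\subseteq A^r_\alpha$ for all but finitely many $\alpha$. Let $\RR=\RR_\kappa$.
\end{df}

Colours persist when $r\rs\alpha$ is strengthened. By induction on the coordinates, it follows that replacing $r\rs\alpha$ with a stronger element of $\RR_\alpha$ gives a condition below $r$. So $\RR_\alpha$ is a complete subforcing of $\RR$. In the same way, changing finitely many default sets within their layers gives an equivalent condition. In particular, we can modify any decreasing sequence so that its default sets decrease at every coordinate.

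\begin{lem}\label{closed}
$\RR_\delta$ is $\sigma$-closed and $\aleph_2$-cc. More precisely, let $(r_n)$ be a decreasing sequence with decreasing default sets, let $a\subseteq\delta$ be a countable set containing all the supports, and let $\alpha\mapsto n(\alpha)$ be finite-to-one on $a$. Then $(r_n)$ has a lower bound $s$ with $A^s_\alpha\subseteq A^{r_{n(\alpha)}}_\alpha$ for all $\alpha\in a$.
\end{lem}

\begin{proof}
Let $\alpha\in a$ and $B\in\bigcup_n\A^{r_n}_\alpha$. Choose sets $B_u$ and points $y_u\in B_u$ for $u\in\omega^{<\omega}$, starting with $B_\emptyset=B$, so that:
\begin{itemize}
\item for some $n\ge|u|$, we have $B_u\in\A^{r_n}_\alpha$ and $y_u$ has colour $|u|\bmod2$ at $(r_n,\alpha)$;
\item the sets $B_{u^\frown l}$, $l<\omega$, are disjoint subsets of $B_u\setminus\{y_u\}$ which converge to $y_u$.
\end{itemize}
The closure $B'$ of $\{y_u:u\in\omega^{<\omega}\}$ is perfect, and both colours are dense in it. Each of its points other than the $y_u$ lies in sets $B_u$ with $|u|$ arbitrarily large. So $B'\setminus\bigcup\A^{r_n}_\alpha$ is countable for each $n$. Let $\A^s_\alpha$ consist of the pieces of all the sets $B'$, and let $A^s_\alpha=(A^{r_{n(\alpha)}}_\alpha)'$. By induction on $\alpha\le\delta$, the sequence $s\rs\alpha$ is a condition below every $r_n\rs\alpha$.

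By $\CH$ and the $\Delta$-system lemma, among $\aleph_2$ conditions there are two which agree on the intersection of their supports. Their union is a common extension, again by induction on the coordinates.
\end{proof}

So $\RR$ adds no reals and preserves cardinals. It has size $\kappa$, and there are at most $\kappa^{\aleph_1}=\kappa$ nice $\RR$-names for subsets of $\mathcal P(\omega)$. Since $\operatorname{cf}\kappa>\omega_1$, each of them is an $\RR_\alpha$-name for some $\alpha<\kappa$. Admissibility is absolute between models with the same reals. Hence, by the usual bookkeeping, we can choose the names $\dot\F_\beta$ so that the following holds.
\begin{itemize}
\item[$(\ast)$] Every admissible filter in an $\RR$-generic extension is the value of an $\RR_\alpha$-name $\dot\F$, for some $\alpha<\kappa$, such that $\dot\F_\beta=\dot\F$ for infinitely many $\beta\ge\alpha$.
\end{itemize}

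\subsection{Boxes}
We will add one real at each coordinate. In the proofs we also need finitely many additional copies of these reals.

A \emph{frame} is a set $\Lambda$, with $\kappa\subseteq\Lambda\subseteq\kappa+\omega$ and $\Lambda\setminus\kappa$ finite, together with a retraction $\pi\colon\Lambda\to\kappa$. We say that the index $i$ is \emph{over} $\pi(i)$. A \emph{$\Lambda$-box} of $r\in\RR$ is a product $p=\prod_{i\in\Lambda}p(i)$ such that $p(i)\in\A^r_{\pi(i)}$ for all $i$, and $p(\alpha)=A^r_\alpha$ for all but finitely many $\alpha<\kappa$. A \emph{cell} of $p$ is obtained by replacing finitely many sides with pieces of them. The cells of $p$ are boxes of $r$, and they form a base of $p$. If $s\le r$, then every box of $r$ contains a box of $s$.

\begin{df}
$\SSS_\Lambda$ consists of the pairs $(r,p)$ where $p$ is a $\Lambda$-box of $r\in\RR$. We put $(s,q)\le(r,p)$ if $s\le r$ and $q\subseteq p$. Let $\SSS=\SSS_\kappa$.
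\end{df}

For an $\RR$-generic $H$, let $\PP$ be the set of all $\kappa$-boxes of members of $H$, ordered by inclusion. Then $\SSS$ embeds densely into $\RR*\dot\PP$. This is the forcing for Theorem \ref{main}. We write $\dot x$ for the generic point of $(2^\omega)^\Lambda$ added by $\SSS_\Lambda$.

An \emph{expansion} of $\Lambda$ is a frame $\Lambda'\supseteq\Lambda$ with a retraction $\rho\colon\Lambda'\to\Lambda$ which commutes with the maps to $\kappa$. The elements of $\rho^{-1}(i)$ are the \emph{copies} of $i$. We put $p^{\Lambda'}=\prod_{j\in\Lambda'}p(\rho(j))$ and $(r,p)^{\Lambda'}=(r,p^{\Lambda'})$. A \emph{section} is a map $\sigma\colon\Lambda\to\Lambda'$ with $\rho\sigma=\mathrm{id}$. There are finitely many sections. By $\Lambda+i$ we denote the expansion with one new copy of $i$.

\section{Fusion}

\subsection{Schemes}
To keep coloured points through a fusion, we have to pause for long periods, whose lengths depend on $\dot\F_\alpha$. These lengths are known only after the coordinates below $\alpha$ have been dealt with. We therefore prepare all patterns of pauses in advance. Below, the letter $w$ stands for waiting.

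A \emph{scheme} $K$ with \emph{starting time} $t_0$ consists of perfect sets $K_u$ and points $y_u\in K_u$, indexed by the functions $u\colon[t_0,t)\to\{0,1,w\}$ with $t\ge t_0$. For $u$ with domain $[t_0,t)$ we require that:
\begin{itemize}
\item $K_{u0},K_{u1},K_{uw}$ are disjoint subsets of $K_u$;
\item within each of these three sets, all points agree on $[0,t]$;
\item $y_{uw}=y_u$.
\end{itemize}
We call $K_\emptyset$ the \emph{root}, and $K_{u0},K_{u1}$ the \emph{working sets at time $t$}. Each $z\colon[t_0,\omega)\to\{0,1,w\}$ determines a point $x_z\in\bigcap_tK_{z\rs t}$. For $T\subseteq\omega$ define the closed sets
\begin{align*}
K[T]&=\{x_z:\ z(t)\ne w\text{ for all }t\in T\setminus t_0\},\\
K\langle T\rangle&=\{x_z:\ \text{for all }t\ge t_0,\ z(t)\ne w\iff t\in T\}.
\end{align*}
If $T$ is infinite, then $K\langle T\rangle$ is perfect.

Let $(r_n)$ be a decreasing sequence in $\RR$, and let $a\subseteq\kappa$ be a countable set containing all the supports. Put $\C_\alpha=\bigcup_n\A^{r_n}_\alpha$. A \emph{system} consists of a countable set $L\supseteq a$, a retraction $\pi\colon L\to a$, and schemes $K^i$, $i\in L$, with starting times $t_i$. We require that $i\mapsto t_i$ is finite-to-one and that:
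\begin{enumerate}[(S1)]
\item for $c\in2$, each point $y^i_{uc}$ has colour $c$ at $(r_n,\pi(i))$ for some $n$;
\item each working set of $K^i$ at time $t$ belongs to $\A^{r_n}_{\pi(i)}$ for some $n\ge t$;
\item for $\alpha\in a$, each member of $\C_\alpha$ contains the root of some $K^i$ with $\pi(i)=\alpha$;
\item for each $n$, we have $K^\alpha_\emptyset\subseteq A^{r_n}_\alpha$ for all but finitely many $\alpha\in a$.
\end{enumerate}

\begin{lem}\label{fusion}
Given a system and a finite-to-one $\psi$, there are a lower bound $s$ of $(r_n)$ and a set $T$ with $\psi[\mu](T)=1$ such that for every $\alpha\in a$:
\begin{enumerate}[(i)]
\item $A^s_\alpha\subseteq K^\alpha[T]$;
\item for all $i$ over $\alpha$ and $m<\omega$, the set $K^i[T\cup m]$ contains a member of $\A^s_\alpha$;
\item the sets $K^i[T\setminus m]$, with $i$ over $\alpha$ and $m<\omega$, cover all but countably many points of $\bigcup\A^s_\alpha$.
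\end{enumerate}
\end{lem}

\begin{proof}
Say that $(s,T)$ is \emph{adapted below $\delta$} if (i)--(iii) hold for $\alpha\in a\cap\delta$. We first note that this property is stable. Suppose that $s'\le s$ and $T'\subseteq T\cup m$. Then (ii) and (iii) hold for $(s',T')$. Moreover, $K^\alpha[T]\subseteq K^\alpha[T']$ whenever $t_\alpha\ge m$, so (i) fails for only finitely many $\alpha$. By (ii), we can restore it by changing finitely many default sets of $s'$.

Enumerate $a\cup\{\kappa\}$ increasingly as $(\alpha_\xi)_{\xi\le\eta}$. We construct decreasing conditions $s_\xi\in\RR_{\alpha_\xi}$ and $\subseteq^*$-decreasing $\psi[\mu]$-conull sets $T_\xi$. The pair $(s_\xi,T_\xi)$ will be adapted below $\alpha_\xi$, and $s_\xi$ will be below all $r_n\rs\alpha_\xi$. We start with the trivial condition and $T_0=\omega$. The pair $(s_\eta,T_\eta)$ will prove the lemma.

\emph{Successor step.} Let $\alpha=\alpha_\xi$. By (S1), $s_\xi$ forces that all the sets $(y^i_{uc})^{-1}(c)$, with $i$ over $\alpha$, are in $\dot\F_\alpha$. Only finitely many of them are created at each time. Extend $s_\xi$ in $\RR_\alpha$ to decide a pseudointersection $A\in\dot\F_\alpha$ of these sets. Choose $g$ so that $A\setminus g(t)$ is contained in all those created at time $t$. By Lemma \ref{gaps}, after extending again and shrinking $A$, we have a $\psi[\mu]$-conull set $T=T_{\xi+1}\subseteq T_\xi$ with $A\cap[t,g(t))=\emptyset$ for all $t\in T$. Restore (i) below $\alpha$.

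At $\alpha$, take the layer of all pieces of the sets $K^i\langle T\cup m\rangle$, with $i$ over $\alpha$ and $m<\omega$. Let $K^\alpha\langle T\rangle$ be the default set. By (S2) and (S3), this layer refines every $\A^{r_n}_\alpha$. Clauses (i)--(iii) hold at $\alpha$.

It remains to check the colours. The points $x_z$ with $z(t)=c$ for all large $t\in T$ are dense in $K^i\langle T\cup m\rangle$. Fix such a $z$, let $k\in A$ be large, and let $t\le k<t'$ be consecutive elements of $T$. Then $k\ge g(t)$, so the point $y=y^i_{z\rs(t+1)}$ has $y(k)=c$. Since $z$ waits between $t$ and $t'$, both $y$ and $x_z$ lie in $K^i_{z\rs t'}$. Hence $x_z(k)=c$. Thus $A\subseteq^*x_z^{-1}(c)$, and $x_z$ has colour $c$. This defines $s_{\xi+1}$.

\emph{Limit step.} Let $(\xi_l)$ increase to $\xi$, and let $T_\xi$ be a $\psi[\mu]$-conull pseudointersection of the earlier sets. By stability, we may assume that $(s_{\xi_l},T_\xi)$ is adapted below $\alpha_{\xi_l}$ for every $l$. Further finite changes make the default sets decrease with $l$, and they preserve (i). Apply Lemma \ref{closed} with a finite-to-one function $l(\alpha)$ such that $\alpha<\alpha_{\xi_{l(\alpha)}}$. For the resulting lower bound $s_\xi$, the pair $(s_\xi,T_\xi)$ is adapted below $\alpha_\xi$. By (i) and (S4), we have $s_\xi\le r_n\rs\alpha_\xi$ for every $n$.
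\end{proof}

All our systems will be obtained in the following way.

\begin{con}\label{systems}
Let $(r,p)\in\SSS_\Lambda$ and $r=r_0\ge r_1\ge\cdots$. Let $a$ be a countable set which contains all the supports, and contains $\pi(i)$ whenever $i\in\Lambda\setminus\kappa$ or $p(i)\ne2^\omega$. Put $\Lambda_a=\pi^{-1}[a]$. Form $L$ by adding to $\Lambda_a$, for each $\alpha\in a$ and $B\in\C_\alpha$, an auxiliary index over $\alpha$ with root $B$. Choose finite-to-one starting times, with $t_i=0$ for $i\in\Lambda\setminus\kappa$.

For each $i\in\Lambda_a$ which has not started we keep a \emph{tail}, initially $p(i)$. When $i$ starts, its tail becomes the root of $K^i$. The point $y^i_\emptyset$ is arbitrary.

At time $t$, take three small disjoint pieces of each $K^i_u$ with $u$ defined on $[t_i,t)$. The third piece should contain $y^i_u$, and it becomes $K^i_{uw}$. The remaining pieces, of which there are finitely many, form together with the tails the \emph{current family}. Shrink its members so that, for some $n\ge t$, they all belong to the layers of $r_n$ and all but finitely many tails are default sets of $r_n$. We may repeat such a shrinking finitely many times, possibly increasing $n$. The sets obtained from the pieces then become the working sets at time $t$, and we choose points in them as in (S1).

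This gives a system. Take $s$ and $T$ from Lemma \ref{fusion}. Put $q(\alpha)=A^s_\alpha$ for $\alpha<\kappa$, and use (ii) to choose the other sides of $q$. We obtain a condition $(s,q)\le(r,p)$ with $q(i)\subseteq K^i[T]$ for all $i\in\Lambda_a$. We call it the \emph{outcome} of the construction.
\end{con}

\begin{lem}\label{generic}
Let $N\prec H(\theta)$ be countable, with $\theta$ large, and suppose that $N$ contains $\RR$ and $(r,p)\in\SSS_\Lambda$. There is $(s,q)\le(r,p)$ with the following properties.
\begin{enumerate}
\item Let $\Lambda'\in N$ be an expansion of $\Lambda$, and let $D\in N$ be dense open in $\SSS_{\Lambda'}$. Suppose that $x\in q^{\Lambda'}$ has distinct values at distinct copies of each index. Then $x$ lies in a cell $O$ of $q^{\Lambda'}$ which restricts only indices from $N$ and satisfies $(s,O)\in D$.
\item If $D\in N$ is dense open in $\SSS$, then every $(s',p')\in\SSS$ with $s'\le s$ is compatible with a member of $D\cap N$.
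\end{enumerate}
\end{lem}

\begin{proof}
Let $a=N\cap\kappa$. Choose $r=r_0\ge r_1\ge\cdots$ from $N$, meeting every dense open subset of $\RR$ which belongs to $N$. We run Construction \ref{systems} with $\psi=\mathrm{id}$.

A \emph{placement} of a frame $\Lambda'\in N$ is a map $\iota\colon\Lambda'\cap N\to L$ which commutes with the maps to $\kappa$ and fixes all but finitely many elements of $a$. Call $j\in\Lambda'\cap N$ exceptional if it is not a fixed element of $a$. List all the triples $(\Lambda',\iota,D)$ in which $D\in N$ is dense open in $\SSS_{\Lambda'}$. There are countably many.

At time $t$, consider those of the first $t$ triples for which $\iota(j)$ has started for every exceptional $j$. For each such triple, go through all one-to-one ways of assigning a current piece of $K^{\iota(j)}$ to every $j$ for which $\iota(j)$ has started. Together with the tails, and with $2^\omega$ outside $N$, an assignment gives a $\Lambda'$-box $d\in N$ of some $r_n$. By the choice of $(r_n)$, there are $n'\ge n$ and $d'\subseteq d$ with $(r_{n'},d')\in D\cap N$. Shrink the current family accordingly and pass to the next assignment. Let $(s,q)$ be the outcome.

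Fix a triple. Suppose that, for some $m$, we have $x(j)\in K^{\iota(j)}[T\setminus m]$ for all $j\in\Lambda'\cap N$. Suppose also that $x(j)\ne x(j')$ whenever $j\ne j'$ and $\iota(j)=\iota(j')$. For large $t\in T$, the working sets at time $t$ which contain the points $x(j)$ form one of the assignments treated above. Hence there is $(r_{n'},d')\in D\cap N$ such that $d'$ contains a neighbourhood of $x$ in
\[
\{x':\ x'(j)\in K^{\iota(j)}[\emptyset]\text{ for all }j\in\Lambda'\cap N\},
\]
and this neighbourhood restricts only indices from $N$.

Taking $\iota=\rho\rs N$ gives (1). In (2), we have $p'(\alpha)\subseteq K^\alpha[T]$ for all but finitely many $\alpha\in a$. By (iii) and the Baire category theorem, each of the other sides $p'(\alpha)$, $\alpha\in a$, has a piece inside some $K^{\iota(\alpha)}[T\setminus m]$. Pass to these pieces and apply the previous paragraph to any point of the resulting box.
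\end{proof}

\begin{cor}\label{ccc}
$\RR$ forces that $\dot\PP$ is ccc. The forcing $\SSS$ preserves cardinals and forces $\cc=\kappa$.
\end{cor}

\begin{proof}
Let $N$ contain a given $r$ and an $\RR$-name for a maximal antichain of $\dot\PP$. Let $D$ consist of the $(r',p')$ such that, for some $d\supseteq p'$, the condition $r'$ forces $d$ into the antichain. By Lemma \ref{generic}(2), $s$ forces that the antichain is contained in $N$. So $\dot\PP$ is ccc. It has size $\kappa=\kappa^{\aleph_0}$, and by density the reals $\dot x(\alpha)$ are distinct.
\end{proof}

\subsection{Fusion along points}
The second kind of fusion keeps coloured points fixed, so it needs no pauses.

\begin{con}\label{points}
Let $(s,q)\in\SSS_\Lambda$, and let $b\subseteq\Lambda$ be countable and nonempty. We build frames $\Lambda_0=\Lambda$ and $\Lambda_{n+1}=\Lambda_n+j_n$, where $j_n$ is a copy of an element of $b$. For each copy $j$ of an element $i\in b$ we choose a coloured point $y_j\in q(i)$. We also choose cells $O_n$ of $q^{\Lambda_n}$ which restrict only such indices $j$, with $y_j\in O_n(j)$ and $O_{n+1}\subseteq O_n^{\Lambda_{n+1}}$.

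At step $n$ we may shrink $O_n$ around the points $y_j$ as much as we wish. Then we choose the point for the new copy of $j_n$ in $O_n(j_n)$, distinct from the points at the other copies. We arrange that every copy of an element of $b$ is duplicated infinitely often with each colour for the new point, and that the diameters of its sides $O_n(j)$ tend to $0$.

For $i\in b$, let $q'(i)$ be the closure of the set of all $y_j$ with $j$ a copy of $i$. For $i\notin b$, let $q'(i)=q(i)$. Each $q'(i)$ is perfect and has both colours dense. For every $n$, it is covered by the sides of $O_n$ at the copies of $i$. Add the pieces of these sets to the layers of $s$, and make $q'(\alpha)$ the default set for $\alpha\in b\cap\kappa$. This gives a condition $(s',q')\le(s,q)$.
\end{con}

\begin{cor}\label{reading}
Let $\dot f$ be an $\SSS_\Lambda$-name for a function from $\omega$ to $V$. For densely many $(s,q)$ there are locally constant functions $f_n$ on $q$ such that $(s,q)\Vdash\dot f(n)=f_n(\dot x)$ for all $n$. Moreover, $\SSS_\Lambda$ has the Sacks property.
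\end{cor}

\begin{proof}
Apply Lemma \ref{generic}(1), with $\Lambda'=\Lambda$, to the sets of conditions deciding $\dot f(n)$. This gives the $f_n$. By compactness, each of them depends on finitely many indices from $N$. Run Construction \ref{points} with $b=\Lambda\cap N$, taking $O_n$ so small that $x\mapsto f_n(x\circ\sigma)$ is constant on $O_n$ for every section $\sigma$. There are at most $2^n$ sections, so $f_n$ takes at most $2^n$ values on $q'$.
\end{proof}

\section{Preserving the measure}

Let $\bp=(r,p)\in\SSS_\Lambda$, and let $Z\colon p\to\mathcal P(\omega)$ be continuous. Such a map depends on countably many indices. For $q\subseteq p$ put $Z[q]=\bigcup_{x\in q}Z(x)$. For an expansion $\Lambda'$ and $x\in p^{\Lambda'}$ put
\[
Z^{\Lambda'}(x)=\bigcap\{Z(x\circ\sigma):\ \sigma\text{ is a section}\}.
\]

\begin{lem}\label{hom}
Suppose that $E$ is positive, and that $E\subseteq_\mu Z^{\Lambda'}[O]$ for every expansion $\Lambda'$ and every cell $O$ of $p^{\Lambda'}$. Then there are $(s,q)\le\bp$ and a positive $Y\subseteq E$ such that $Y\subseteq Z(x)$ for all $x\in q$.
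\end{lem}

\begin{proof}
Run Construction \ref{systems} with $r_n=r$ for all $n$, and with $a$ so large that $Z$ depends only on $\Lambda_a$. Sets will be shrunk only to pieces. If we disregard the auxiliary indices, the current family at time $t$ is then a cell $O_t$ of $p^{\Lambda_t}$, where the copies in $\Lambda_t$ of a started index are its current pieces. Choose $k_t\in Z^{\Lambda_t}[O_t]$ larger than $k_0,\dots,k_{t-1}$. Shrink $O_t$ so that $k_t\in Z^{\Lambda_t}(x)$ for all its points $x$.

Fix rules for all the choices except that of the $k_t$. Then the set $B_v=Z^{\Lambda_t}[O_t]$ from which $k_t$ is chosen depends only on $v=(k_0,\dots,k_{t-1})$, and $E\subseteq_\mu B_v$. As $\mu$ is a P-measure, there is $E'\subseteq E\cap B_\emptyset$ with $\mu(E')=\mu(E)$ which is almost contained in every $B_v$. Choose $h$ so that $E'\setminus h(k)\subseteq B_v$ whenever all entries of $v$ are at most $k$. By Lemma \ref{sparse}, $E'$ has a positive subset $\{k_0<k_1<\cdots\}$ with $k_{t+1}>h(k_t)$ for all $t$. This is a legal sequence of choices, and we use it.

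Let $\psi$ be finite-to-one with $\psi(k_t)=t$, and let $(s,q)$ and $T$ be the outcome for $\psi$. The set $Y=\{k_t:t\in T\}$ is positive. If $x\in q$ and $t\in T$, then $x=x'\circ\sigma$ for some section $\sigma$ and some $x'$ in the shrunken cell $O_t$. Hence $k_t\in Z(x)$.
\end{proof}

Say that $Z$ is \emph{large at $(\bp,E)$} if $E\subseteq_\mu Z[q]$ for every $(s,q)\le\bp$. There is a greatest such $E$ in $\Alg(\mu)$, and we denote its measure by $\pos(\bp,Z)$. This number does not decrease when $\bp$ is strengthened. We need two observations.

\begin{enumerate}[(L1)]
\item If $E$ is positive and $Z_0\cup Z_1$ is large at $(\bp,E)$, then $Z_0$ or $Z_1$ is large at some $(\bq,E')$ with $\bq\le\bp$ and $E'\subseteq E$ positive. Indeed, if $(s,q)\le\bp$ and $E'=E\setminus Z_0[q]$ is positive, then $Z_1$ is large at $((s,q),E')$.
\item If $Z$ does not depend on the index $i$, then its largeness at $((r,p),E)$ does not depend on the side $p(i)$. This is because, for $s\le r$, every member of a layer of $r$ contains a member of the corresponding layer of $s$.
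\end{enumerate}

The next lemma says that duplicating an index costs arbitrarily little measure.

\begin{lem}\label{double}
If $i\in\Lambda$ and $\pos(\bp,Z)>\delta\ge0$, then there is $\bq\le\bp$ such that $\pos(\bq^{\Lambda+i},Z^{\Lambda+i})>\delta$.
\end{lem}

\begin{proof}
Call a pair $(\bq,E')$ \emph{good} if $E'$ is positive and $Z^{\Lambda+i}$ is large at $(\bq^{\Lambda+i},E')$.

\medskip
\textbf{Claim.} If $E$ is positive and $Z$ is large at $(\bp,E)$, then there is a good pair $(\bq,E')$ with $\bq\le\bp$ and $E'\subseteq E$.
\medskip

Suppose not, and put $W(x)=\omega\setminus Z(x)$. We will show that $W$ and $E$ satisfy the hypothesis of Lemma \ref{hom}. The conclusion of that lemma contradicts the largeness of $Z$, so this will prove the claim.

Let $O$ be a cell of $p^{\Lambda'}$, and suppose that $E_0=E\setminus W^{\Lambda'}[O]$ is positive. List the sections as $\sigma_1,\dots,\sigma_l$. We construct conditions $(r,O)=\bp_0\ge\dots\ge\bp_l$ in $\SSS_{\Lambda'}$, positive sets $E_0\supseteq\dots\supseteq E_l$, and continuous maps $R_n$ from the box of $\bp_n$ to $\mathcal P(\omega)$. We take $R_0$ constantly equal to $\omega$, and require that:
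\begin{itemize}
\item $R_n$ does not depend on any copy of $i$;
\item $R_n$ is large at $(\bp_n,E_n)$;
\item $R_n(x)\subseteq R_{n-1}(x)\setminus Z(x\circ\sigma_n)$ for $n\ge1$.
\end{itemize}
Then $R_l\subseteq W^{\Lambda'}$, and so $E_l\subseteq_\mu W^{\Lambda'}[O]$. This is impossible, as $E_l$ is a positive subset of $E_0$.

Suppose that $\bp_{n-1}=(r',p')$ is given, and write $\sigma=\sigma_n$. The condition $(r',\prod_{j\in\Lambda}p'(\sigma(j)))$ is below $\bp$, so it does not form a good pair with $E_{n-1}$. Hence its expansion to $\Lambda+i$ has an extension $(r'',q)$ for which $E'=E_{n-1}\setminus Z^{\Lambda+i}[q]$ is positive. Let $B_0$ and $B_1$ be the sides of $q$ at the two copies of $i$. Choose a $\Lambda'$-box $d\subseteq p'$ of $r''$ with $d(\sigma(j))=q(j)$ for all $j\in\Lambda\setminus\{i\}$. For $e\in2$ and $x\in d$ put
\[
Z_e(x)=\bigcup\{Z(x'):\ x'(i)\in B_e\text{ and }x'(j)=x(\sigma(j))\text{ for all }j\ne i\}.
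\]
These maps are continuous, because projections of clopen sets are clopen. They do not depend on any copy of $i$, and $Z_0(x)\cap Z_1(x)\cap E'=\emptyset$.

It follows that $(R_{n-1}\setminus Z_0)\cup(R_{n-1}\setminus Z_1)$ is large at $((r'',d),E')$. By (L1), there is $e$ such that $R_n=R_{n-1}\setminus Z_e$ is large at some $((r''',d'),E_n)$, where $(r''',d')\le(r'',d)$ and $E_n\subseteq E'$ is positive. Replace the side $d'(\sigma(i))$ with a member of the layer of $r'''$ which lies inside $B_e$, and call the resulting condition $\bp_n$. Then $\bp_n\le\bp_{n-1}$, and $R_n$ is still large by (L2). On the new box we have $Z(x\circ\sigma)\subseteq Z_e(x)$. This completes the construction and proves the claim.

\medskip
Now let $Z$ be large at $(\bp,E)$, where $\mu(E)>\delta$. The claim applies to every extension of $\bp$ and every positive subset of $E$. Let $G\ni\bp$ be $\SSS_\Lambda$-generic, and let $\mathcal E$ consist of those $E'\subseteq E$ which form a good pair with some $\bq\in G$ below $\bp$. By genericity, every old positive subset of $E$ contains a member of $\mathcal E$. By Corollary \ref{reading} and Lemma \ref{sacks}(a), some finite union of members of $\mathcal E$ has measure greater than $\delta$. A common extension of the corresponding conditions is the required $\bq$.
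\end{proof}

\begin{thm}\label{ramsey}
$\SSS$ forces the following: for every $Z\subseteq\omega$ and every old positive $E$, there is an old positive $Y\subseteq E$ with $Y\subseteq Z$ or $Y\cap Z=\emptyset$.
\end{thm}

\begin{proof}
Fix $E$, a name for a subset of $\omega$, and a condition $\bp=(r,p)$. We may intersect the name with $E$. By Corollary \ref{reading}, we may then assume that it is $Z(\dot x)$ for a continuous $Z\colon p\to\mathcal P(E)$. If $Z$ is not large at $(\bp,E)$, then some extension of $\bp$ forces the second alternative. So assume that it is large, and fix a rational $\delta$ with $0<\delta<\mu(E)$.

For an expansion $\Lambda$ of $\kappa$ and $j\in\Lambda$, let $D(\Lambda,j)$ consist of the conditions in $\SSS_\Lambda$ which are incompatible with $\bp^\Lambda$, together with those $\bq\le\bp^\Lambda$ for which
\[
\pos(\bq^{\Lambda+j},Z^{\Lambda+j})>\delta\qquad\text{or}\qquad\forall\bq'\le\bq\ \ \pos(\bq',Z^\Lambda)\le\delta.
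\]
This set is dense open by Lemma \ref{double}. Take a countable $N\prec H(\theta)$ containing $\RR$, $\mu$, $\bp$ and $Z$, and let $(s,q)\le\bp$ be given by Lemma \ref{generic}.

Run Construction \ref{points} below $(s,q)$ with $b=N\cap\kappa$, maintaining
\begin{equation}\label{inv}
\pos\bigl((s,O_n),Z^{\Lambda_n}\bigr)>\delta.
\end{equation}
This holds for $n=0$. At step $n$, use Lemma \ref{generic}(1) to shrink $O_n$ around the chosen points so that $(s,O_n)\in D(\Lambda_n,j_n)$. By \eqref{inv}, the first of the two displayed alternatives holds. Therefore \eqref{inv} holds for $n+1$, however $O_{n+1}$ is chosen.

Let $(s',q')$ be the resulting condition. Let $E_n\subseteq E$ witness \eqref{inv}, and let $E^*\subseteq E$ represent $\limsup_nE_n$ in $\Alg(\mu)$. Then $\mu(E^*)\ge\delta$. We check the hypothesis of Lemma \ref{hom} for $(s',q')$, $Z$ and $E^*$.

Let $O$ be a cell of $(q')^{\Lambda'}$. The set $O_n'=O_n\cap(q')^{\Lambda_n}$ is a box of $s'$, so $E_n\subseteq_\mu Z^{\Lambda_n}[O'_n]$. The chosen points are dense in the sides of $q'$ over $b$, the diameters of their neighbourhoods tend to $0$, and $O$ restricts finitely many indices. So for all large $n$, every $j\in\Lambda'$ over $b$ has an index $j^*\in\Lambda_n$ over the same coordinate with $O'_n(j^*)\subseteq O(j)$. Given $x\in O'_n$, choose $x'\in O$ with $x'(j)=x(j^*)$ for all these $j$. Since $Z$ depends only on $b$, we have $Z^{\Lambda_n}(x)\subseteq Z^{\Lambda'}(x')$. Thus $E_n\subseteq_\mu Z^{\Lambda'}[O]$ for all large $n$, and hence $E^*\subseteq_\mu Z^{\Lambda'}[O]$.

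Lemma \ref{hom} now gives an extension of $\bp$ which forces the first alternative.
\end{proof}

\begin{cor}\label{extension}
In an $\SSS$-generic extension, $\mu$ has a unique extension to a measure $\bar\mu$. This measure is selective, has the same Maharam type as $\mu$, and is homogeneous if $\mu$ is. Every $\bar\mu$-null set is contained in an old null set.
\end{cor}

\begin{proof}
By Theorem \ref{ramsey} and Lemma \ref{sacks}(a), for every $Z$ and $\eps>0$ there are old sets $A\subseteq Z\subseteq B$ with $\mu(B\setminus A)<\eps$. So $\bar\mu$ exists and is unique. The old sets are dense in its pseudometric, and every positive set contains an old positive set. Since cardinals are preserved, this gives the statements about type and homogeneity. The last statement follows from Lemma \ref{sacks}(b).

Let $(Z_n)$ be decreasing, and put $d=\lim_n\bar\mu(Z_n)$. For an old positive $E$, either $E\subseteq_{\bar\mu}Z_n$ for all $n$, or $E$ has an old positive subset disjoint from some $Z_n$. By Lemma \ref{sacks}(a), for each $l$ there is therefore an old set $E_l$ with $\mu(E_l)\ge d-2^{-l}$ and $E_l\subseteq_{\bar\mu}Z_n$ for all $n$. By Lemma \ref{sacks}(b,c), after removing a null set from $E_l$ we have $E_l\subseteq^*Z_n$ for all $n$. Then $\bigcup_l(E_l\cap Z_l)$ is a pseudointersection of $(Z_n)$ of measure $d$. So $\bar\mu$ is a P-measure. It is selective by Lemma \ref{sparse}, because the extension is $\omega^\omega$-bounding.
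\end{proof}

\section{Models with a least P-measure}

Let $M=V[H][G]$ be a generic extension by $\RR*\dot\PP$.

\begin{prop}\label{kill}
Let $M'$ be $M$ or an extension of $M$ by some $\BB_\theta$, and let $\nu$ be a P-measure in $M'$. Then there are a set $B$ with $\nu(B)>0$ and a finite-to-one $\varphi\in V$ such that $\nu(B\cap\varphi^{-1}[D])=0$ for every old $\mu$-null set $D$.
\end{prop}

\begin{proof}
The model $M'$ is a ccc, $\omega^\omega$-bounding extension of $V[H]$. Suppose that some condition $e$ in the generic filter for this extension forces that $\dot\nu$ is a counterexample. In $V[H]$ define the filter
\[
\F=\{A\subseteq\omega:\ e\Vdash\dot\nu(A)=1\}.
\]

We show that $\F$ is admissible. Let $A_n\in\F$ for $n<\omega$. Then $e$ forces that $\bigcap_n(A_n\cup f(n))$ is $\dot\nu$-conull for some old $f$. By ccc, countably many $f$ suffice, and a function which eventually dominates all of them gives a pseudointersection in $\F$. So $\F$ is a P-filter.

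Next, let $\varphi\in V$ be finite-to-one. Any countable family of old null sets in $M'$ is included in such a family from $V$. So the supremum of $\nu(\varphi^{-1}[D])$ over old null sets $D$ is attained. It equals $1$, since otherwise $B=\omega\setminus\varphi^{-1}[D]$, for a maximizing $D$, would satisfy the conclusion. This is forced by $e$. By ccc, and because the null sets form a P-ideal, there is a single null $D$ with $\varphi^{-1}[D]\in\F$. Thus $\F$ is admissible.

By $(\ast)$, $\F$ is the value of an $\RR_\alpha$-name $\dot\F$ which is used at coordinates $\alpha\le\beta_0<\beta_1<\cdots$. Let $x_n$ be the generic real at $\beta_n$. For some $c\in2$, the element $b=\limsup_nx_n^{-1}(c)$ of $\Alg(\nu)$ has measure at least $1/2$. Since $M'$ is $\omega^\omega$-bounding, there is an old interval partition $(J_m)$ such that the sets
\[
C_m=\bigcup_{n\in J_m}x_n^{-1}(c)
\]
satisfy $\nu(b\setminus C_m)\le2^{-m-3}$. As $\nu$ is a P-measure, there is an old $f$ such that $C=\bigcap_m(C_m\cup f(m))$ has $\nu(C)\ge1/4$. We obtain a contradiction by showing that $C$ is almost disjoint from a member of $\F$. The data $c$, $(J_m)$ and $f$ are old, so a density argument in $\SSS$ will suffice.

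Let $(r,p)\in\SSS$. Choose $y_n\in p(\beta_n)$ of colour $1-c$ at $(r,\beta_n)$. Since $\dot\F$ is an $\RR_\alpha$-name, already $r\rs\alpha$ forces $y_n^{-1}(1-c)\in\dot\F$. Extend $r\rs\alpha$ to a condition $r'\in\RR_\alpha$ which decides a pseudointersection $A\in\dot\F$ of these sets. Choose a strictly increasing $g\ge f$ such that $A\setminus g(m)\subseteq y_n^{-1}(1-c)$ for $n\in J_m$. For $n\in J_m$ put
\[
B_n=\{y\in p(\beta_n):\ y\rs g(m+1)=y_n\rs g(m+1)\}.
\]
In $r$, replace $r\rs\alpha$ with $r'$, and make $B_n$ the default set at $\beta_n$ for every $n$. This gives a condition $s\le r$, which has a box $q\subseteq p$ with $q(\beta_n)=B_n$ for all $n$. If $k\in A\cap[g(m),g(m+1))$, then $(s,q)$ forces $k\notin\dot C_m\cup f(m)$. So $(s,q)$ forces that $A\in\dot\F$ and that $A\cap\dot C$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the model $M$. By Corollaries \ref{ccc}, \ref{reading} and \ref{extension}, only (3) remains to be proved.

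Let $\nu\in M$ be a P-measure. Apply Proposition \ref{kill} to its normalized restrictions, and take a maximal antichain of the resulting sets in $\Alg(\nu)$. We get countably many disjoint sets $B_l$ with $\sum_l\nu(B_l)=1$, and finite-to-one maps $\varphi_l$, such that $\nu(B_l\cap\varphi_l^{-1}[D])=0$ for all old null $D$. By Corollary \ref{extension}, this holds for all $\bar\mu$-null $D$.

Put $\varphi(k)=\max(\varphi_l(k),l)$ for $k\in B_l$, and $\varphi(k)=k$ elsewhere. This map is finite-to-one, and on $B_l$ it differs from $\varphi_l$ at only finitely many points. Hence $\varphi[\nu]\ll\bar\mu$.
\end{proof}

For the case $\tau=\kappa$ of Theorem \ref{types} we add one random real, in the spirit of \cite{BCM}. We need the following theorem, and a version for measures of Kunen's argument \cite{Ku} that a selective ultrafilter cannot be extended to a P-point in a random extension.

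\begin{thm}[{Borodulin-Nadzieja, Sobota \cite[Theorem 4.15]{BS}}]\label{BSthm}
If a model contains a P-point, then its extensions by $\BB_\theta$, for every infinite $\theta$, contain a P-measure.
\end{thm}

\begin{lem}\label{random}
Let $M_0$ be a model of $\mathsf{ZFC}$, and let $\F\in M_0$ be a filter which contains a selector of every interval partition from $M_0$. In an extension of $M_0$ by $\BB_\theta$, with $\theta$ infinite, every P-measure which gives measure $1$ to all members of $\F$ has Maharam type at least $\cc^{M_0}$.
\end{lem}

\begin{proof}
Let $\lambda$ be the measure on $\BB_\theta$. Arrange countably many of the random bits into reals $\xi_u\in2^\omega$, for $u\in2^{<\omega}$. For distinct $y,y'\in2^\omega\cap M_0$ put
\[
D(y,y',m)=\{k:\ \xi_{y\rs k}\rs m=\xi_{y'\rs k}\rs m\}.
\]
Suppose that $\nu$ is a counterexample. As $y$ ranges over $2^\omega\cap M_0$, the $m$-tuples of sets $\{k:\xi_{y\rs k}(l)=1\}$, $l<m$, cannot be uniformly separated in the pseudometric of $\nu$. So for each $m$ there are distinct $y_m,y'_m$ such that $D_m=D(y_m,y'_m,m)$ has $\nu(D_m)\ge1-2^{-m-2}$. Choose in $M_0$ a sequence of names for these pairs, each forced to be a pair of distinct elements of $2^\omega\cap M_0$.

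For fixed $y\ne y'$ and $m$, the events $k\in\dot D(y,y',m)$, for large $k$, are independent and have probability $2^{-m}$. They are asymptotically independent of any fixed event. The name for $(y_m,y'_m)$ takes countably many values, so $\lambda(k\in\dot D_m)\to2^{-m}$ as $k\to\infty$.

Since the extension is $\omega^\omega$-bounding, there is a strictly increasing $f\in M_0$ such that $\lambda(k\in\dot D_m)\le2^{1-m}$ for $k\ge f(m)$, and such that $D=\bigcap_m(D_m\cup f(m))$ has $\nu(D)\ge1/2$. Take $A\in\F$ with at most one point in each interval $[f(m),f(m+1))$. Then $\sum_{k\in A}\lambda(k\in\dot D)<\infty$. By the Borel--Cantelli lemma $A\cap D$ is finite, which contradicts $\nu(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
For $\tau\in\{\aleph_0,\aleph_1\}$, take $\mu$ from Proposition \ref{exist}. In $M$, the measure $\bar\mu$ is selective and homogeneous of type $\tau$. By Theorem \ref{main}(3) and Lemma \ref{ac}, every P-measure has a finite-to-one image of type $\tau$. So every P-measure has type at least $\tau$.

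For $\tau=\kappa$, let $\mu$ be the $0$--$1$ measure given by a selective ultrafilter, and let $M'$ be an extension of $M$ by $\BB_\omega$. Then $\cc=\kappa$ in $M'$. Since $\bar\mu$ is a $0$--$1$ P-measure in $M$, Theorem \ref{BSthm} gives a P-measure in $M'$.

Let $\nu$ be any P-measure in $M'$. By Proposition \ref{kill}, some finite-to-one image $\nu'$ of a normalized restriction of $\nu$ gives measure $1$ to all old conull sets. By Lemma \ref{sparse} and $\omega^\omega$-bounding, $\nu'$ is selective. By Lemma \ref{random}, applied to the $\bar\mu$-conull sets of $M$, it has type $\kappa$. Hence $\nu$ has type $\kappa$ as well.
\end{proof}

We close with two remarks. The last paragraph of the proof applies to every $\mu$ and every infinite $\theta$. It shows that all P-measures in the $\BB_\theta$-extension of $M$ have type at least $\kappa$. So a model may contain an atomless selective measure of countable type, while no number of random reals adds a P-point to it.

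Our method needs $\CH$ in the ground model, and so the preserved measure has type at most $\aleph_1$. For this reason we do not settle the following case of Problem \ref{question}.

\begin{prob}
Can the least Maharam type of a P-measure lie strictly between $\aleph_1$ and $\cc$?
\end{prob}

\end{document}
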